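\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
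\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Wildly ramified Brauer-Severi surface bundles]{Models of Brauer-Severi surface bundles with wild ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{sec:intro}

The birational study of a Mori fiber space usually begins with the choice of a model whose degenerate fibers are under control. For conic bundles such models were constructed by Sarkisov \cite{Sar}, and for fibrations in forms of $\PP^2$ by Artin \cite{Art} and Maeda \cite{Mae}. Using root stacks, Kresch and Tschinkel \cite[Thm.\ 1.2]{KT} obtained standard models of Brauer-Severi surface bundles over perfect fields of characteristic different from $3$, assuming embedded resolution and functorial desingularization. Oesinghaus \cite{Oes} did the same for conic bundles in characteristic different from $2$.

A root stack absorbs only tame ramification. For Brauer-Severi surfaces this leaves out varieties of characteristic $3$, and also proper arithmetic surfaces, which always have points of residue characteristic $3$. In this paper we construct standard models over all excellent regular surfaces, with no condition on the characteristic or on the residue fields. Conics are treated at the same time.

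Throughout, $n\in\{2,3\}$, and a Brauer-Severi scheme of \emph{degree} $n$ is an \'etale form of $\PP^{n-1}$. The ramification of a Brauer class along a prime divisor is \emph{tame} if the class is split by the strict Henselization of the local ring of the divisor, and \emph{wild} otherwise.

\begin{defi}
\label{defi:standard}
Let $\pi\colon X\to S$ be a flat projective morphism of regular integral schemes, whose generic fiber is a Brauer-Severi variety of degree $n$. Let $\Delta$ be the ramification divisor of its Brauer class, and $\Delta^{\mathrm w}$ the union of the wild components. We say that $\pi$ is \emph{standard} if $\Delta$ has simple normal crossings, no three components of $\Delta$ meet, and:
\begin{itemize}
\item Over $S\smallsetminus\Delta$ the morphism $\pi$ is a Brauer-Severi scheme. The fibers over the generic points of $\Delta$ are irreducible.
\item The geometric fibers over $\Delta\smallsetminus(\Delta^{\mathrm{sing}}\cup\Delta^{\mathrm w})$ are pairs of lines if $n=2$. If $n=3$, they are normal crossing unions of three surfaces $\F_1$, in which each double curve is a ruling of one component and the $(-1)$-curve of the other.
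\item The geometric fibers over $\Delta^{\mathrm{sing}}\cup\Delta^{\mathrm w}$ are double lines if $n=2$. If $n=3$, they are, with the reduced structure, cones over a twisted cubic.
\end{itemize}
\end{defi}

By the first condition $\pi$ has relative Picard rank one, so it is a Mori fiber space. If $n$ is invertible on $S$ then $\Delta^{\mathrm w}$ is empty, and we recover the notion of \cite{KT} and \cite{Oes}.

We say that $S$ \emph{admits principalization} if the following holds for every regular $S'$, projective and birational over $S$, and every nonzero ideal sheaf $\cI$ on $S'$. There is a projective birational morphism $S''\to S'$, an isomorphism outside $V(\cI)$, such that $S''$ is regular and $\cI\cO_{S''}$ defines a divisor with simple normal crossing support. This is known for excellent regular $\Q$-schemes \cite{Tem}, and for excellent regular schemes of dimension $3$, by \cite[Prop.\ 4.4]{CP} and \cite{CJS}; see also \cite{CPS}.

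\begin{theo}
\label{thm:main}
Let $S$ be an excellent regular integral scheme, $U\subset S$ a dense open subscheme, and $Y\to U$ a Brauer-Severi scheme of degree $n\in\{2,3\}$. Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $\dim S\le 2$;
\item[(ii)] $n$ is invertible on $S$, and $S$ admits principalization (for instance, $\dim S=3$).
\end{itemize}
Then there are a projective birational morphism $\widetilde S\to S$, an isomorphism over $U$, and a standard bundle $\widetilde X\to\widetilde S$ whose restriction over $U$ is $Y$.

Without \emph{(i)} or \emph{(ii)}, the same conclusion holds after removing from $S$ a closed subset of codimension at least $3$, disjoint from $U$.
\end{theo}

\begin{rema}
The appearance of $\Delta^{\mathrm w}$ in Definition \ref{defi:standard} is forced. By Hensel's lemma, the fiber of a flat model over the generic point of a wild divisor has no smooth point. So \cite[Thm.\ 1.2]{KT}, read literally, fails in characteristic $3$. An example is the algebra $x^3-x=1/s$, $y^3=t$, $yx=(x+1)y$ over $\F_3(s,t)$, which is wild along $s=0$.
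\end{rema}

\begin{rema}
For wildly ramified classes with $\dim S\ge3$ we do not know whether the subset of codimension $3$ can be avoided. Thus, for Brauer-Severi surfaces over a threefold, our result is complete and unconditional in characteristic different from $3$, while in characteristic $3$ it holds outside finitely many points.
\end{rema}

The main case is (i). Like Artin and Maeda, we build the model from left ideals in a maximal order. Section \ref{sec:models} gives a criterion for its regularity that does not depend on the characteristic. In Sections \ref{sec:local1}--\ref{sec:surfaces} we measure the failure of this criterion by a numerical invariant, and show that blowing up points of the base eventually makes the invariant vanish. This strategy follows that of Giraud \cite{Gir} and Kato \cite{Kat} for inseparable and abelian covers of surfaces. Tamely ramified orders on surfaces were resolved by Chan and Ingalls \cite{CI1}, \cite{CI2}.

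Case (ii), in Section \ref{sec:tame}, follows the outline of \cite[\S9]{KT}. That principalization can replace the desingularization of stacks was observed for quaternion algebras by Levchenko \cite{Lev}; see also \cite{DD}.

\section{Preliminaries}

Let $S$ be an excellent regular integral scheme with function field $K$, and $A$ a central simple $K$-algebra of degree $n$.

\subsection{Orders}
We use the following facts from \cite{AG1}, \cite{AG2}, \cite{Rei}. Every order in $A$ is contained in a maximal one, and an Azumaya order on an open subscheme extends to a maximal order on $S$. An order is maximal if and only if it is reflexive and maximal in codimension $1$. In particular, maximal orders are free at points of codimension $\le2$. Over a discrete valuation ring all maximal orders are conjugate. A locally free order that is Azumaya in codimension $1$ is Azumaya.

The discriminant $\disc\Lambda$ of a free order $\Lambda$ is the determinant of the form $\Trd(xy)$. The reduced characteristic polynomial is defined on every base change of $\Lambda$, and its $n$th power is the characteristic polynomial of left multiplication.

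\subsection{Ramification}
\label{ss:ram}
Let $D$ be a prime divisor, with local equation $s$ and function field $\kappa$, along which $A$ is ramified. The completion of $A$ at $D$ is a division algebra. A maximal order $\Lambda_D$ over the local ring of $D$ has radical $P=y\Lambda_D=\Lambda_Dy$. We have $P^e=s\Lambda_D$ with $e\mid n$, and $L:=\Lambda_D/P$ is a division algebra of dimension $f=n^2/e$ over $\kappa$.

The center of $L$ is normal over $\kappa$, and its automorphism group is generated by the conjugation $\sigma$ by $y$ \cite[Prop.\ 1.7]{JW}. The ramification is tame if and only if this center is separable (cf.\ \cite[\S5]{JW}). As $n$ is prime and elements of $L$ have degree at most $n$, the algebra $L$ is a field, and there are three cases:
\begin{itemize}
\item $e=n$, and $L/\kappa$ is cyclic of degree $n$ (tame);
\item $e=n$, and $L/\kappa$ is purely inseparable of degree $n$ (wild);
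\item $e=1$, and $L/\kappa$ is purely inseparable of degree $n^2$, with $L^n\subset\kappa$ (wild).
\end{itemize}
If $e=1$ we take $y=s$. If $e=n$, then $\Nrd$ reduces to the norm $N$ of $L/\kappa$, and $y^n/s$ has the same residue as $\pm\Nrd(y)/s$.

Let $\delta_D$ be the valuation of $\disc\Lambda_D$. The dual of $\Lambda_D$ for the trace form is $P^{-j}$ for some $j\ge e-1$, with equality in the tame case, and $\delta_D=fj$. Put
\[
\beta:=\binom n2,\qquad
b_D:=\begin{cases}1,&e=n,\\0,&e=1,\end{cases}\qquad
d_D:=\frac{\delta_D}{2\beta}-b_D .
\]
Then $n\mid\delta_D$ and $d_D\ge0$, and $\delta_D=n(n-1)$ in the tame case. For an unramified divisor we set $\delta_D=b_D=d_D=0$.

\subsection{Noncommutative planes}
\label{ss:planes}
Let $k$ be a field and $Q=k\langle x,y\rangle/(r)$, where $r$ is a \emph{nondegenerate} quadratic relation, that is, a tensor of rank $2$. We can write $r=g(x)y-g(y)x$ with $g\in GL_2(k)$. So $Q$ is a twist of the polynomial ring; in particular it is a domain with $\dim Q_j=j+1$ (cf.\ \cite{AS}). The rule $ab\mapsto g^{-1}(a)b$ identifies $Q_2$ with $\Sym^2Q_1$. For $b\in Q_1$ it carries $Q_1b$ to the space of multiples of $b$.

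\section{Brauer-Severi schemes of orders}
\label{sec:models}

Let $\Lambda$ be a locally free order on $S$. The Brauer-Severi variety of $A$ parametrizes left ideals of codimension $n$. Let $X(\Lambda)$ be its closure in the Grassmannian of rank $n$ quotients of $\Lambda$. This construction commutes with smooth base change. The universal quotient $M=\Lambda/I$ is a left $\Lambda$-module on $X(\Lambda)$. Every element of $\Lambda$ acts on $M$ with its reduced characteristic polynomial, because this is so on the generic fiber.

Now let $(R,\fm,k)$ be an excellent regular local ring and $\Lambda$ a free $R$-order. A \emph{smooth extension} of $R$ is a local homomorphism to a localization of a smooth $R$-algebra. Every finite extension of $k$, separable or not, is the residue field of a smooth extension: take a local ring of an affine space over $R$.

\begin{defi}
\label{defi:planar}
The order $\Lambda$ is \emph{planar} if it is local with residue field $k$, and there are a two-dimensional regular quotient $(R_0,\fm_0)$ of $R$ and elements $x,y$ in the radical $J$ of $\Lambda_0:=\Lambda\otimes R_0$ such that:
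\begin{itemize}
\item[(a)] $x,y$ generate the $R_0$-algebra $\Lambda_0$, and $\fm_0=(\Nrd x,\Nrd y)$;
\item[(b)] $r(x,y)\in J^3$ for some nondegenerate quadratic relation $r$.
\end{itemize}
We say that $\Lambda$ has
\begin{itemize}
\item \emph{type} I if it is Azumaya;
\item \emph{type} II if, over the strict Henselization, it is the algebra of matrices that are upper triangular modulo a regular parameter $s$;
\item \emph{type} III if it becomes planar over a smooth extension.
\end{itemize}
\end{defi}

Planarity persists under a smooth extension $R\to R'$: divide $R'\otimes R_0$ by lifts of regular parameters of $R'/\fm R'$. For elements of $J$, the nonleading coefficients of the reduced characteristic polynomial lie in $\fm_0$. So (a) gives $\fm_0\Lambda_0\subset J^n+\fm_0J$, and by Nakayama's lemma (a) alone implies
\begin{equation}
\label{eq:mJ}
\fm_0\Lambda_0\subset J^n .
\end{equation}

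\begin{lemm}
\label{lem:planar}
Let $\Lambda$ be planar. Then $\gr_J\Lambda_0\cong Q:=k\langle x,y\rangle/(r)$. If $z\in\Lambda$ has image in $J\smallsetminus J^2$, then $\Nrd z\notin\fm^2$. Moreover, $\disc\Lambda\in\fm^{n^2-1}$.
\end{lemm}

\begin{proof}
By \eqref{eq:mJ}, $\gr_J\Lambda_0$ is a quotient of $Q$. A proper graded quotient of $Q$ has bounded Hilbert function. The length of $\Lambda_0/J^j$ grows quadratically, since a power of $J$ lies in $\fm_0\Lambda_0$. This proves the first assertion.

As $Q$ is a domain, $z^n\notin J^{n+1}$. By \eqref{eq:mJ} we have $z^n\equiv\pm\Nrd z$ modulo $J^{n+1}$, which gives the second assertion. For the third, the trace form has rank at most $1$ modulo $\fm$.
\end{proof}

\begin{prop}
\label{prop:models}
If $\Lambda$ has type \emph{II} or \emph{III}, then $X(\Lambda)$ is regular and flat over $R$. Its geometric closed fiber is as in the second, respectively third, item of Definition \ref{defi:standard}.
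\end{prop}

\begin{proof}
\emph{Type} II is Artin's model \cite{Art}. We recall it for $n=3$; for $n=2$ there is one blow-up instead of two. The diagonal idempotents $e_i$ decompose $M$ into line bundles $e_iM$, which are quotients of the rows $e_i\Lambda$. So $X(\Lambda)$ is the closure of the image of
\[
(u:v:w)\mapsto\big((u:v:w),\,(su:v:w),\,(su:sv:w)\big).
\]
It is obtained from $\PP^2_R$ by blowing up the point $s=v=w=0$ and then the proper transform of the line $s=w=0$. The normal bundle of the latter is $\cO\oplus\cO(-1)$ on fibers, and the assertions follow. At the generic point of a component of the closed fiber, exactly one of the maps $e_3M\to e_2M\to e_1M\to e_3M$ vanishes. So $M$ has a unique simple quotient there, and this gives a bijection between the components and the simple modules of the fiber of $\Lambda$.

\medskip

\emph{Type} III. We may assume that $\Lambda$ is planar. Put $\bar\Lambda=\Lambda\otimes k$, and write $J$ also for its radical. A left ideal of codimension $n$ contains $J^n$, and $\bar\Lambda/J^n=Q/Q_{\ge n}$. For $n=2$ these ideals form a line in the Grassmannian.

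For $n=3$ they are $J^2$ and the subspaces $\langle a+q\rangle+Q_1a$, with $0\ne a\in Q_1$ and $q\in Q_2$. By \S\ref{ss:planes}, the Pl\"ucker coordinates of such a subspace consist of the cubic monomials in the two coordinates of $a$, and one further coordinate, which is arbitrary. So the ideals form the cone over a twisted cubic, with vertex $J^2$.

These descriptions hold over $\bar k$ as well. In both cases the locus is irreducible of dimension $n-1$. By semicontinuity of fiber dimension it is the support of the closed fiber.

We check regularity at a closed point of the closed fiber. After a smooth extension we may assume that it is $k$-rational, given by $\bar M=\bar\Lambda/I$. Its local ring, with maximal ideal $\fn$, has dimension $\dim R+n-1$. Let $T$ be the tangent space of the fiber at this point. It suffices to show that
\begin{equation}
\label{eq:tangent}
\dim T-\dim\ker(\fm/\fm^2\to\fn/\fn^2)\le n-1 .
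\end{equation}
Note that if $z\in\Lambda$ has rank at most $n-2$ on $\bar M$, then $\Nrd z=\det(z|M)\in\fn^2$.

Suppose that $I\not\subset J^2$. Choose $z\in\Lambda$ with image in $I\smallsetminus J^2$. It kills the generator and the socle of $\bar M$, so $\Nrd z\in\fn^2$. By Lemma \ref{lem:planar}, $\Nrd z\notin\fm^2$. So the kernel in \eqref{eq:tangent} is nonzero, and $R[z]$ is a regular local ring. The right $R[z]$-module $\Lambda$ is maximal Cohen-Macaulay, hence free of rank $n$. Therefore $\bar\Lambda z$ has codimension $n$ and equals $I$. Now $T\subset\Hom_{\bar\Lambda}(I,\bar M)$ has dimension at most $n$, and \eqref{eq:tangent} holds.

It remains to treat $n=3$ and $I=J^2$. The elements $x_1=x$ and $x_2=y$ have rank $1$ on $\bar M$, so the kernel in \eqref{eq:tangent} has dimension at least $2$. Let $\phi\in\Hom_{\bar\Lambda}(J^2,\bar M)$, and let $\phi_0\colon Q_2\to\bar M/J\bar M=k$ be the induced map. Write $r=\sum r_{ij}x_ix_j$. Since $r(x_1,x_2)x_l\in J^4$ and $\phi(J^4)=0$, we get
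\[
\sum_{i,j}r_{ij}\,\phi_0(x_jx_l)\,x_i=0\qquad\text{in }Q_1=J\bar M .
\]
Nondegeneracy gives $\phi_0=0$. So $\phi$ lies in the six-dimensional space $\Hom_k(Q_2,Q_1)$.

On the first-order deformation of $\bar M$ given by $\phi$, the trace of $x_i$ is, up to sign, $\sum_jx_j^*(\phi(x_ix_j))$, where $x_1^*,x_2^*$ is the dual basis. For $\phi\in T$ both traces vanish, since $\Trd(x_i)\in\fm$. These two linear conditions are independent, because $Q$ is a domain. Thus $\dim T\le4$, and \eqref{eq:tangent} holds.

So $X(\Lambda)$ is regular. Its closed fiber has dimension $n-1$, hence it is flat. For $n=2$ the closed fiber has the Hilbert polynomial of a conic and is supported on a line, so it is a double line.
\end{proof}

\begin{prop}
\label{prop:global}
Let $\Lambda$ be a maximal order on $S$, of type \emph{I}, \emph{II} or \emph{III} at every point. Suppose that the ramification divisor $\Delta$ has simple normal crossings and that no three components meet. Then $X(\Lambda)\to S$ is standard.
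\end{prop}

\begin{proof}
Type I occurs exactly outside $\Delta$. At a point of type II, $\Delta$ is regular and tame. At a point where $\Delta$ is regular and tame, the discriminant has order $n(n-1)<n^2-1$, which excludes type III. So Proposition \ref{prop:models} gives the required geometric fibers. Over the generic point of a tame component, the geometric components of the fiber correspond to the embeddings of $L$ in $\bar\kappa$. These are Galois conjugate, so the fiber is irreducible.
\end{proof}

\section{Local analysis I: an invariant}
\label{sec:local1}

Let $R=\cO_{S,p}$ have dimension $2$, with regular parameters $s,t$, and suppose that $A$ is ramified along $D=\{s=0\}$. We use the notation of \S\ref{ss:ram}. Let $\bar R=R/s$, with valuation $\ord$, and let $O$ be its integral closure in $L$. It is finite over $\bar R$, by excellence. For $\bar R$-lattices in a vector space, $[M:M']$ denotes the relative length, which is the length of $M/M'$ when $M'\subset M$.

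Let $\Lambda$ be a free $R$-order that is maximal at $D$. Define lattices $M_j\subset L$ by
\[
(\Lambda\cap P^j)/(\Lambda\cap P^{j+1})=M_jy^j,\qquad 0\le j<e .
\]
These are the graded pieces of $\Lambda/s\Lambda$. If $e=n$, put $\tau=\tau_p(y):=\ord(\Nrd(y)/s)$; if $e=1$, put $\tau=0$. Set
\[
\epsilon(\Lambda):=\sum_{j=0}^{e-1}\big([O:M_j]+j\tau\big).
\]

\begin{lemm}
\label{lem:eps}
\emph{(a)} The integer $\epsilon(\Lambda)$ is nonnegative and independent of $y$.

\emph{(b)} If $\epsilon(\Lambda)=0$, then $y$ can be chosen in $\Lambda$, with $y\Lambda=\Lambda y$ and $\Lambda/y\Lambda=O$, and with $\Nrd y\in sR^\times$ when $e=n$.

\emph{(c)} If $\Lambda'$ is another such order, then
\[
\epsilon(\Lambda)-\epsilon(\Lambda')=\tfrac12\ord(\disc\Lambda/\disc\Lambda').
\]
\end{lemm}

\begin{proof}
Parts (a) and (b) are clear for $e=1$, so let $e=n$. Replacing $y$ by $cy$ lowers $[O:M_j]$ by $j\ord N(\bar c)$ and raises $\tau$ by $\ord N(\bar c)$. So each summand is independent of $y$.

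A product of $n$ elements of $\Lambda\cap P^j$ lies in $s^j\Lambda$. Hence
\[
M_j\cdot\sigma^j(M_j)\cdots\sigma^{(n-1)j}(M_j)\cdot(\overline{y^n/s})^{j}\subset O .
\]
Taking relative lengths of the fractional ideals generated, we find
\begin{equation}
\label{eq:pos}
[O:OM_j]+j\tau\ge0 .
\end{equation}
This gives (a). If $\epsilon(\Lambda)=0$, then $M_0=O$ and $M_1=Oc$ with $\ord N(c)+\tau=0$. Replace $y$ by a lift of $cy$ to $\Lambda$. Then $\Nrd y\in sR^\times$, so $y$ is a unit away from $D$. The reflexive modules $y\Lambda$, $\Lambda y$ and $\Lambda\cap P$ agree in codimension $1$, hence coincide. This proves (b).

For (c) we may conjugate so that the two orders agree at $D$. Then both sides equal $[\Lambda'/s\Lambda':\Lambda/s\Lambda]$.
\end{proof}

By (c), the number
\[
m_D(p):=\epsilon(\Lambda)/\beta,\qquad\text{$\Lambda$ maximal},
\]
does not depend on the maximal order. On a fixed divisor $D$ it vanishes at all but finitely many points $p$ of codimension $1$.

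\begin{prop}
\label{prop:criterion}
If $m_D(p)=0$, then every maximal $R$-order has type \emph{II} or \emph{III}. The same holds for a maximal order at the generic point of a ramified divisor.
\end{prop}

\begin{proof}
Choose $y$ as in Lemma \ref{lem:eps}(b). When $O$ is local, let $w$ denote a lift of a uniformizer of $O$. The second assertion has the same proof as the first, with $\bar R=\kappa$, $O=L$, and $w$ omitted.

\emph{Case $e=1$.} Since $O^n\subset\bar R$, the ring $O$ is local, its ramification index divides $n$, and its residue field extension has exponent one. So $O$ is generated by two elements $\bar x_1,\bar x_2$. Lift them to $\Lambda$, with reduced characteristic polynomials $F_1,F_2$. Comparing ranks, we find
\[
O=R[T_1,T_2]/(s,F_1(T_1),F_2(T_2)).
\]
Let $R'$ be the local ring of $R[T_1,T_2]$ at the closed point of $\Spec O$. It has regular parameters $s,w,F_1(T_1),F_2(T_2)$. Put $\xi_i=T_i-x_i\in\Lambda\otimes R'$. Then $\Nrd\xi_i=F_i(T_i)$, and the closed fiber of $\Lambda\otimes R'$ is $k'[\xi_1,\xi_2]/(\xi_1^n,\xi_2^n)$, where $k'$ is the residue field of $R'$. The elements $\xi_i$ commute over $R_0=R'/(s,w)$. So $\Lambda\otimes R'$ is planar.

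\emph{Case $e=n$, with $O$ not \'etale over $\bar R$.} As $L/\kappa$ is normal of prime degree, $O$ is local. It is totally ramified or has purely inseparable residue field extension. So $O=R[T]/(s,F(T))$, where $F$ is the reduced characteristic polynomial of some $x\in\Lambda$. Let $R'$ be the corresponding local ring of $R[T]$, with regular parameters $s,w,F(T)$. Put $R_0=R'/w$ and $\xi=T-x$.

We have $(\Lambda/y\Lambda)\otimes k'=k'[\xi]/(\xi^n)$, and $\xi,y$ satisfy condition (a) of Definition \ref{defi:planar}. Conjugation by $y$ induces an automorphism of $k'[\xi]/(\xi^n)$. With \eqref{eq:mJ} this gives $y\xi\equiv c\,\xi y+c'y^2$ modulo $J^3$, where $c\ne0$. This relation is nondegenerate.

\emph{Case $e=n$, with $O$ \'etale over $\bar R$.} Over the strict Henselization, the idempotents of $O$ lift to orthogonal idempotents $e_i$, $i\in\Z/n$. We number them so that $ye_iy^{-1}\equiv e_{i+1}$ modulo $y$. Then $y'=\sum e_{i+1}ye_i$ is a unit multiple of $y$, and $y'e_i=e_{i+1}y'$. So $y'^n=\pm\Nrd y'$ is a regular parameter, and the elements $e_iy'^j$, $0\le j<n$, form a basis. This is the presentation of an order of type II.
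\end{proof}

We need two auxiliary invariants. Put $\iota_D(p)=0$ if $tO$ is the radical of $O$, and $\iota_D(p)=1$ otherwise. In the latter case $O$ is local. Call $p$ \emph{inert} on $D$ if $tO$ is a maximal ideal. If $b_D=1$ and $p$ is inert, then norms from $L$ have order divisible by $n$, so
\[
\theta_D(p):=\tau_p(y)\bmod n
\]
is independent of $y$.

\begin{lemm}
\label{lem:cross}
Suppose that $m_D(p)=0$, and that $D'=\{t=0\}$ has $b_{D'}=1$. Then $\iota_D(p)=1$, and $A$ has an element with reduced norm in $tR^\times$. In particular, $\theta_{D'}(p)=0$ if $p$ is inert on $D'$.
\end{lemm}

\begin{proof}
Let $\Lambda$ be maximal, let $y$ be as in Lemma \ref{lem:eps}(b), and let $P'$ be the intersection of $\Lambda$ with the radical at $D'$. The image of $P'$ in $O$ lies in the radical. If $\iota_D(p)=0$, then $P'\subset t\Lambda+y\Lambda$. As $y$ is a unit at $D'$, this gives $P'=t\Lambda+yP'$. So $P'=t\Lambda$, contrary to $b_{D'}=1$.

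Thus $\iota_D(p)=1$, and $O$ is a discrete valuation ring. The module $P'$ is reflexive, hence free over $R$, so $P'/yP'$ has depth $1$. It is therefore a torsion-free $O$-module of rank $1$. By Nakayama's lemma $P'=\Lambda y'$ for some $y'$, and then $\Nrd y'\in tR^\times$.
\end{proof}

\begin{lemm}
\label{lem:theta}
Suppose that $b_D=1$, that $p$ is inert on $D$, and that $\theta_D(p)=0$. Then $m_D(p)\ne1$.
\end{lemm}

\begin{proof}
Assume that $\epsilon(\Lambda)=\beta$. Multiplying $y$ by a power of $t$, we arrange $\tau=0$. Then $M_j\subset O$, by \eqref{eq:pos}.

If $M_1$ contains a unit, we may take $y\in\Lambda$ with $\Nrd y\in sR^\times$. Then $M_j=M_0$ for all $j$, and $\epsilon(\Lambda)=n[O:M_0]$. The proper subalgebra $M_0$ has image $k$ in the field $O/tO$. So $\epsilon(\Lambda)\ge n(n-1)>\beta$.

If $M_1$ contains no unit, then $[O:M_1]\ge n$, which forces $n=3$ and $M_2=O$. But $M_2\,\sigma^2(M_2)\,\overline{y^3/s}\subset M_1$, a contradiction.
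\end{proof}

\section{Local analysis II: blowing up}
\label{sec:local2}

Suppose now that the ramification divisor has simple normal crossings at $p$. Its one or two components through $p$ are the \emph{branches} at $p$. Blow up $p$ in $\Spec R$, with exceptional curve $E\cong\PP^1_k$. For a branch $D$, let $p_D$ be the point where $E$ meets the proper transform of $D$, again denoted by $D$.

Let $\Lambda$ be a maximal $R$-order, and $\Lambda'$ a maximal order on the blow-up containing its pullback. Then $\det\Lambda'\cong\cO(\ell E)$, where
\[
2\ell=\sum_D\delta_D-\delta_E .
\]
As $n$ divides each $\delta$, the number $l:=\ell/\beta$ is an integer.

If $E$ is ramified, let $C$ be its normalization in the residue field of $\Lambda'_E$. Put $\gamma_E=0$ if $C=E\otimes_kk'$ for a field extension $k'/k$, and $\gamma_E=1$ otherwise. If $\gamma_E=0$ then every $k$-rational point of $E$ is inert. In particular,
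\begin{equation}
\label{eq:iota}
\iota_E(q)\le\gamma_E\qquad\text{if }\deg q=1 .
\end{equation}

\begin{lemm}
\label{lem:blowup}
\emph{(a)} For a branch $D$ we have $m_D(p_D)=m_D(p)+b_D-l$ and $\iota_D(p_D)=\iota_D(p)$. When defined, $\theta_D(p_D)=\theta_D(p)+1$.

\emph{(b)} If $E$ is ramified, then $\sum_{q\in E}\deg(q)\,m_E(q)\le l+b_E-2\gamma_E$.

\emph{(c)} Suppose that $b_E=1$, $\gamma_E=0$, and $m_E$ vanishes outside one point $q_0$. Then $\deg q_0$ is prime to $n$. If $\deg q_0=1$, then $\theta_E(q_0)=1$.
\end{lemm}

\begin{proof}
(a) Pulling back $\Lambda$ does not change $\bar R$, $O$ or the lattices $M_j$. The equation of $D$ becomes $s/t$, so if $b_D=1$ then $\tau$ increases by $1$. Thus $\epsilon$ increases by $\beta b_D$. Passing to $\Lambda'$ lowers it by $\ell$, by Lemma \ref{lem:eps}(c).

(b) We have $\chi(\Lambda'|_E)=n^2-\ell$. The $j$th graded piece of $\Lambda'|_E$ has Euler characteristic $\chi(\cO_C)-\sum_q\deg(q)[O_q:M_{j,q}]$. If $b_E=1$, then $\Nrd y$ is a rational section of the conormal bundle of $E$, so
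\begin{equation}
\label{eq:tau}
\sum_q\deg(q)\,\tau_q(y)=1 .
\end{equation}
Adding up, we obtain
\[
\beta\sum_q\deg(q)\,m_E(q)=e\chi(\cO_C)-n^2+\ell+\beta b_E .
\]
Now $\chi(\cO_C)\le h:=h^0(\cO_C)$. The number $h$ divides $f$, and $h=f$ exactly when $\gamma_E=0$. So $e\chi(\cO_C)\le n^2$ always, and $e\chi(\cO_C)\le n=n^2-2\beta$ if $\gamma_E=1$.

(c) For $q\ne q_0$, Lemma \ref{lem:eps}(b) shows that $\tau_q(y)$ is the order at $q$ of a norm from $C$. Every closed point of $C$ has degree divisible by $n$ over $k$, so $n\mid\deg(q)\tau_q(y)$. Now use \eqref{eq:tau}.
\end{proof}

\begin{lemm}
\label{lem:follow}
Let $p_0=p$, and let $p_{j+1}$ be the point of the proper transform of a branch $D$ on the blow-up of $p_j$. Then $m_D(p_j)=0$ for some $j$. Consequently $m_D(p)$ is an integer.
\end{lemm}

\begin{proof}
The local ring $R_j$ of $p_j$ has regular parameters $s_j=s/t^j$ and $t$. The union $W$ of the rings $R_j$ is the preimage of $\bar R$ in $R_{(s)}$. Lift an $\bar R$-basis of $O$ to elements $u_1=1,\dots,u_f$ of $\Lambda_D$.

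If $e=1$, the structure constants of this basis of $\Lambda_D$ lie in $W$. For large $j$ it therefore spans an $R_j$-order, which has $\epsilon=0$.

If $e=n$, consider the basis $u_ay^i$, $0\le i<n$. Let $c\ne0$ be the coefficient of $u_{a''}y^{i''}$ in the product $u_ay^i\cdot u_{a'}y^{i'}$. Write $c=s^vt^hg$ with $g\in W^\times$. Then $\omega:=nv+i''-i-i'\ge0$. If $\omega=0$ then $h\ge v\tau$, since $O$ is a $\sigma$-stable ring and $\overline{y^n/s}$ has order $\tau$. Replace $y$ by $y/t^N$, and put $j=nN-\tau$. The coefficient becomes
\[
c\,t^{N(i''-i-i')}=s_j^v\,t^{h-v\tau+N\omega}g ,
\]
which lies in $R_j$ for large $N$. So the new basis spans an $R_j$-order. For this order all lattices $M_i$ equal $O$ and $\tau=0$, so $\epsilon=0$.

In both cases a maximal order containing the one constructed has $\epsilon=0$, by Lemma \ref{lem:eps}(a),(c). The last assertion follows from Lemma \ref{lem:blowup}(a).
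\end{proof}

We now put these formulas in logarithmic form. For a branch $D$ at $p$, set
\[
\lambda_D(p):=m_D(p)+\iota_D(p)-b_{D'},\qquad \nu(p):=\sum_D\lambda_D(p).
\]
Here $D'$ is the other branch, and the term $b_{D'}$ is omitted if there is none. By Lemmas \ref{lem:follow} and \ref{lem:cross}, $\lambda_D(p)$ is a nonnegative integer. Put
\[
\mu:=\sum_Dd_D-d_E=l-\sum_Db_D+b_E .
\]
Call a closed point of $E$ \emph{free} if it is not one of the $p_D$. Lemma \ref{lem:blowup} gives
\begin{equation}
\label{eq:one}
\lambda_D(p_D)=\lambda_D(p)-\mu ,
\end{equation}
and, if $E$ is ramified,
\begin{equation}
\label{eq:two}
\sum_D\lambda_E(p_D)+\sum_{q\text{ free}}\deg(q)\,m_E(q)\le\mu+\sum_D\iota_E(p_D)-2\gamma_E .
\end{equation}
By \eqref{eq:iota}, the right side of \eqref{eq:two} is at most $\mu$, and at most $\mu-\gamma_E$ if there is only one branch. If $E$ is unramified, then $\mu=\sum d_D$. So in all cases
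\begin{equation}
\label{eq:mu}
0\le\mu\le\lambda_D(p)\qquad\text{for every branch }D .
\end{equation}

\section{Models over surfaces}
\label{sec:surfaces}

Let $\dim S=2$, and suppose that the ramification divisor has simple normal crossings. This persists under blowing up points. Call a point $p$ of codimension $2$ \emph{bad} if it lies on the ramification divisor and $m_D(p)\ge1$ for every branch $D$. There are finitely many bad points. We call $p$ \emph{simple} or a \emph{node} according as it has one branch or two.

\begin{prop}
\label{prop:termination}
The process of repeatedly blowing up the bad points terminates.
\end{prop}

\begin{proof}
Otherwise, by K\"onig's lemma, there is an infinite sequence of bad points, each on the exceptional curve of the blow-up of the preceding one. Let $p,p'$ be consecutive terms. We use the notation of Section \ref{sec:local2} for the blow-up of $p$. By Lemma \ref{lem:follow}, no ramified curve passes through all terms from some point on.

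\medskip

\emph{Step 1. We have $\nu(p')\le\nu(p)$.} If $p'=p_D$, then \eqref{eq:one} and \eqref{eq:two} give
\begin{equation}
\label{eq:a}
\nu(p')\le(\lambda_D(p)-\mu)+\mu=\lambda_D(p).
\end{equation}
Suppose that $p'$ is free. Then $E$ is ramified, $\nu(p')=m_E(p')+\iota_E(p')$, and $\mu\ge m_E(p')\ge1$. If $p$ is a node, then
\begin{equation}
\label{eq:b}
\nu(p')\le\mu+1\le2\mu\le\nu(p).
\end{equation}
If $p$ is simple, then
\begin{equation}
\label{eq:c}
\nu(p')\le\mu\le\nu(p).
\end{equation}
Indeed, if $\gamma_E=1$ then $m_E(p')\le\mu-1$. If $\gamma_E=0$, then $\iota_E(p')=0$ or $\deg p'\ge2$, and either way $\nu(p')\le\deg(p')\,m_E(p')\le\mu$.

Discarding finitely many terms, we assume that $\nu$ is constant along the sequence.

\medskip

\emph{Step 2. The case $\nu=0$ is impossible.} In this case every term is a node, and both branches have $m=1$, $\iota=0$, $b=1$. In particular $b_E=1$ and $\iota_E(p')=0$. As $\mu=0$, \eqref{eq:two} gives $\gamma_E=0$.

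Far enough along the sequence, both branches are exceptional curves of this kind. The residue field does not change from one node to the next, so $p$ is inert on both branches. For each branch $D$, \eqref{eq:one} gives $m_D(p_D)=1$. By Lemma \ref{lem:theta}, neither $\theta_D(p)$ nor $\theta_D(p)+1$ is zero. So $n=3$, and $\theta=1$ on both branches at all late terms. But the branch that passes through both $p$ and $p'$ has $\theta=2$ at $p'$.

\medskip

\emph{Step 3. The shape of the sequence when $\nu>0$.} Call a term \emph{stagnant} if it is a node with $\lambda=0$ on one branch, or a simple point whose branch has $d=0$. At such a term $\mu=0$. So $p'$ is not free, and by \eqref{eq:a} it is $p_D$, where $D$ is the branch with $\lambda_D(p)=\nu$. Then $\lambda_D(p')=\nu$, and $p'$ is again stagnant: $\lambda_E(p')=0$ if $E$ is ramified, and $d_D=0$ if it is not. The sequence would thus follow $D$ forever. Hence no term is stagnant.

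By \eqref{eq:a}, a node $p$ is then followed by a free point $p'$. Equality in \eqref{eq:b}, together with \eqref{eq:two}, gives
\begin{equation}
\label{eq:node}
\lambda_D(p)=\lambda_{D'}(p)=\mu=1,\qquad m_E(p')=\iota_E(p')=\deg p'=1 .
\end{equation}
A simple point is followed by a node or by a free point. Indeed, if $p'=p_D$ and $E$ is unramified, then $\nu$ drops by $\mu=d_D>0$. If a simple point is followed by a free point, then \eqref{eq:c} gives $\mu=\nu$, so $d_E=d_D-\nu$. As $d\ge0$, this cannot continue indefinitely. So there are infinitely many nodes, and $\nu=2$.

\medskip

\emph{Step 4. Passing through a node.} Consider three consecutive terms: a simple point $p\in D$, the node $p'=D\cap E$, and a free point $p''$ on the exceptional curve $F$ over $p'$.

By \eqref{eq:node} we have $\lambda_D(p')=\lambda_E(p')=1$. So the first blow-up has $\mu=1$, and \eqref{eq:two} shows that $\gamma_E=0$ and that $m_E$ vanishes outside $p'$.

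For the second blow-up, \eqref{eq:node} and \eqref{eq:iota} give $\gamma_F=1$. Then \eqref{eq:two} forces $\iota_F=1$ and $\lambda_F=0$ at both $D\cap F$ and $E\cap F$. This means that
\begin{equation}
\label{eq:corners}
m_F(D\cap F)=m_F(E\cap F)=0,\qquad b_D=b_E=1 .
\end{equation}
Lemma \ref{lem:cross} now gives $\theta_E(E\cap F)=0$. On the other hand $\theta_E(p')=1$ by Lemma \ref{lem:blowup}(c), so $\theta_E(E\cap F)=2$. For $n=3$ this is a contradiction, and the proof is complete.

\medskip

\emph{Step 5. The case $n=2$.} In Step 4 we have $\lambda_E(E\cap F)=0$, that is, $m_E(E\cap F)=b_F$. By Lemma \ref{lem:theta}, $b_F=0$. So $p''$ has the following property of a simple point $p$ with branch $D$:
\[
(*)\qquad b_D=0,\quad\text{or}\quad b_D=1,\ \text{$p$ is inert on $D$, and }\theta_D(p)=1 .
\]
A term $p$ with $(*)$ is not followed by a node. Otherwise \eqref{eq:corners} and Lemma \ref{lem:cross} would give $b_D=1$ and $\theta_D(p)+2=\theta_D(D\cap F)=0$. So $p$ is followed by a free point $p'\in E$, with $\mu=2$. We show that $p'$ again satisfies $(*)$. This contradicts the existence of infinitely many nodes.

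If $b_D=1$, then $\lambda_D(p_D)=0$ gives $m_D(p_D)=b_E$, while $\theta_D(p_D)=0$. So $b_E=0$, by Lemma \ref{lem:theta}.

If $b_D=0$, then Lemma \ref{lem:blowup}(b) reads $\sum_q\deg(q)m_E(q)\le2-2\gamma_E$. So $\gamma_E=0$. As in Step 1, $2=\nu(p')\le\deg(p')m_E(p')$, so $m_E$ vanishes outside $p'$. If $b_E=1$, Lemma \ref{lem:blowup}(c) gives $\deg p'=1$ and $\theta_E(p')=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} in case \emph{(i)}]
Write $Y=X(\cA_U)$, where $\cA_U$ is an Azumaya algebra on $U$ with generic fiber $A$. By blowing up points of the ramification divisor, we make it a simple normal crossing divisor. By Proposition \ref{prop:termination}, further such blow-ups remove all bad points. None of the centers lies over $U$.

On the resulting surface $\widetilde S$, extend $\cA_U$ to a maximal order $\Lambda$. It has type I outside the ramification divisor, and type II or III on it, by Proposition \ref{prop:criterion}. By Proposition \ref{prop:global} we may take $\widetilde X=X(\Lambda)$.
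\end{proof}

\begin{proof}[Proof of the last assertion of Theorem \ref{thm:main}]
Under a projective birational morphism, a closed subset of codimension $\ge3$ has image of codimension $\ge3$. So at each stage we may discard such a subset, provided it is disjoint from $U$.

There are finitely many points $p$ of codimension $2$ for which the procedure above modifies $\Spec\cO_{S,p}$. We perform the finitely many blow-ups that it prescribes, taking as centers the closures of the points. Before each one we discard the singular locus of the center. The points of codimension $2$ that still require modification are finite in number and lie over points of $S$ of codimension $\ge3$. We discard the closures of their images.

Now a maximal order $\Lambda$ extending $\cA_U$ may be assumed locally free, and $X(\Lambda)$ is standard over the local ring of every point of codimension $\le2$. Flatness, regularity and the conditions on $\Delta$ are open. The description of a geometric fiber at the generic point of a closed subset spreads out over a dense open part of that subset. So $X(\Lambda)$ is standard outside a closed subset of codimension $\ge3$, disjoint from $U$.
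\end{proof}

\section{Tame ramification in higher dimension}
\label{sec:tame}

We prove Theorem \ref{thm:main} in case (ii). Let $\cA_U$ and $A$ be as above. We may assume that $B=S\smallsetminus U$ is a simple normal crossing divisor, with components $B_i$ and local equations $t_i$. Let $\cS$ be the iterated $n$th root stack along the $B_i$. Locally it is $[\Spec R'/G]$, with $R'=R[t_1^{1/n},\dots,t_r^{1/n}]$ and $G=\mu_n^r$.

\medskip

\emph{Step 1. We may assume that $\cA_U$ extends to an Azumaya algebra on $\cS$.} Extend $\cA_U$ to a maximal order on $S$ and pull it back. At a ramified $B_i$, enlarge it to $\bigoplus_{j=0}^{n-1}P^jt_i^{-j/n}$. The reduction of this order modulo $t_i^{1/n}$ is the cyclic algebra $(L,\sigma,\overline{y^n/t_i})$. Taking the reflexive hull, we obtain an order on $\cS$ that is Azumaya in codimension $1$.

By purity for the Brauer group \cite{Ces} and by \cite{AG1}, this order is \'etale locally $\End(\cE)$, where $\cE$ is a reflexive lattice of rank $n$, unique up to a scalar. The $n$th Fitting ideals of these lattices define an ideal sheaf $\cI$ on $\cS$, trivial over $U$.

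Put $\cI_0=\cI^n\cap\cO_S$. Principalize the product of $\cI_0$ and the ideal of $B$, and let $\cS'\to\cS$ be the induced morphism from the root stack along the new boundary. Locally $\cI$ is generated by $G$-eigenfunctions $g_j$, and $(g_j^n)_j\subset\cI_0\cO_{\cS}\subset\cI^n$. So $\cI^n\cO_{\cS'}$ is integral over the invertible ideal $\cI_0\cO_{\cS'}$, and by normality equals it. Hence $\cI\cO_{\cS'}$ is invertible. By \cite[5.4.3]{RG}, the pullback of $\cE$ modulo torsion is locally free. The endomorphism algebras of these sheaves glue to an Azumaya algebra on $\cS'$. We rename, and call it $\cA$ on $\cS$.

\medskip

At a geometric point of $B$, the action on the fiber of $\cA$ is a homomorphism $\rho\colon G\to PGL_n$. Either its image lies in a maximal torus, or it is the self-centralizing subgroup $(\Z/n)^2$ generated by two matrices whose commutator is a primitive $n$th root of unity. In both cases the image has rank at most $2$. The restrictions $\rho_i$ of $\rho$ to the factors of $G$ thus lie in an $\F_n$-vector space of dimension at most $2$. The linear relations among them are constant along each connected component of the corresponding intersection of the $B_i$.

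\medskip

\emph{Step 2. We may assume that at each point the nonzero $\rho_i$ are linearly independent.} Consider the part of the dual complex of $B$ spanned by the vertices with $\rho_i\ne0$. Blowing up a stratum is a star subdivision. After pulling back $\cA$, the new vertex has value $\sum\rho_i$. If this sum is zero, the blow-up just deletes the face and all faces containing it. So we can delete all faces with sum zero; we call this \emph{cleaning}. For $n=2$ cleaning suffices.

Let $n=3$. After cleaning, a dependent edge has $\rho_1=\rho_2$. Subdivide it. The new vertex has value $-\rho_1$. Since the complex was clean, every new dependent edge has sum zero, and is removed by cleaning. So we can eliminate the dependent edges one by one.

Each remaining triangle then has $\rho_3=\rho_1+\rho_2$, after renumbering. It is a maximal face, since a fourth vertex would have value $\pm(\rho_1-\rho_2)$ and would lie in a triangle with sum zero. Subdivide it. The new vertex has value $-\rho_3$, and cleaning removes the three new triangles and the one new dependent edge. So we can eliminate the triangles as well.

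\medskip

\emph{Step 3. Conclusion.} Let $\Lambda$ be a maximal order on $S$ containing the direct image $\Gamma$ of $\cA$. We work over a strict Henselization $R$ of $S$. By \cite[Lem.\ 2.8]{KT}, we may identify $\cA$ with $M_n(R')$ so that $G$ acts on $M_n(R)$ by a constant lift of $\rho$. Then $\Gamma=M_n(R')^G$.

If the image of $\rho$ does not lie in a torus, exactly two of the $\rho_i$ are nonzero, and
\[
\Gamma=R\langle x,y\rangle/(x^n-t_1,\ y^n-t_2,\ yx-\zeta xy),
\]
with $\zeta$ a primitive $n$th root of unity. This order is maximal and planar. So $\Lambda=\Gamma$ has type III, and two ramified components pass through the point.

If the image lies in a torus, then $A$ splits and $\Gamma$ contains the diagonal idempotents. Being reflexive, $\Lambda$ is a matrix of fractional ideals, each generated by a monomial in the $t_i$. At the generic point of each $B_i$ it has type I or II, by the proof of Proposition \ref{prop:criterion}.

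Type II requires $\rho_i$ to have $n$ distinct eigenvalues, since otherwise $\Gamma$ contains a $2\times2$ matrix block at $B_i$. For $n\le3$, all $n$-torsion elements of the torus with distinct eigenvalues lie in one cyclic subgroup of order $n$. So by Step 2, at most one $B_i$ has type II. We can normalize the exponents of each $t_i$ separately, by conjugating with diagonal matrices and one permutation. This shows that $\Lambda$ has type I or II over $R$.

By Proposition \ref{prop:global}, $X(\Lambda)\to S$ is standard. Its restriction over $U$ is $Y$. \qed

\begin{thebibliography}{99}

\bibitem{Art} M. Artin, \emph{Left ideals in maximal orders}, in Brauer groups in ring theory and algebraic geometry, Lecture Notes in Math. 917, Springer, 1982, 182--193.

\bibitem{AS} M. Artin and W. Schelter, \emph{Graded algebras of global dimension $3$}, Adv. Math. 66 (1987), 171--216.

\bibitem{AG1} M. Auslander and O. Goldman, \emph{Maximal orders}, Trans. Amer. Math. Soc. 97 (1960), 1--24.

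\bibitem{AG2} M. Auslander and O. Goldman, \emph{The Brauer group of a commutative ring}, Trans. Amer. Math. Soc. 97 (1960), 367--409.

\bibitem{Ces} K. \v{C}esnavi\v{c}ius, \emph{Purity for the Brauer group}, Duke Math. J. 168 (2019), 1461--1486.

\bibitem{CI1} D. Chan and C. Ingalls, \emph{The minimal model program for orders over surfaces}, Invent. Math. 161 (2005), 427--452.

\bibitem{CI2} D. Chan and C. Ingalls, \emph{The minimal model program for arithmetic surfaces enriched by a Brauer class}, arXiv:2108.03105.

\bibitem{CJS} V. Cossart, U. Jannsen, and S. Saito, \emph{Desingularization: invariants and strategy}, Lecture Notes in Math. 2270, Springer, 2020.

\bibitem{CP} V. Cossart and O. Piltant, \emph{Resolution of singularities of threefolds in positive characteristic. I}, J. Algebra 320 (2008), 1051--1082.

\bibitem{CPS} V. Cossart, O. Piltant, and B. Schober, \emph{Principalization of ideals using desingularization}, arXiv:2611.36073.

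\bibitem{DD} T. De Deyn, \emph{A stacky resolution of singularities for orders by Azumaya algebras}, arXiv:2606.05137.

\bibitem{Gir} J. Giraud, \emph{Forme normale d'une fonction sur une surface de caract\'eristique positive}, Bull. Soc. Math. France 111 (1983), 109--124.

\bibitem{JW} B. Jacob and A. Wadsworth, \emph{Division algebras over Henselian fields}, J. Algebra 128 (1990), 126--179.

\bibitem{Kat} K. Kato, \emph{Class field theory, $\mathcal D$-modules, and ramification on higher dimensional schemes. I}, Amer. J. Math. 116 (1994), 757--784.

\bibitem{KT} A. Kresch and Yu. Tschinkel, \emph{Models of Brauer-Severi surface bundles}, Mosc. Math. J. 19 (2019), 549--595; arXiv:1708.06277.

\bibitem{Lev} D. Levchenko, \emph{Models of quadric surface bundles}, arXiv:2112.05081.

\bibitem{Mae} T. Maeda, \emph{On standard projective plane bundles}, J. Algebra 197 (1997), 14--48.

\bibitem{Oes} J. Oesinghaus, \emph{Conic bundles and iterated root stacks}, arXiv:1709.08552.

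\bibitem{RG} M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. 13 (1971), 1--89.

\bibitem{Rei} I. Reiner, \emph{Maximal orders}, Academic Press, 1975.

\bibitem{Sar} V. G. Sarkisov, \emph{On conic bundle structures}, Izv. Akad. Nauk SSSR Ser. Mat. 46 (1982), 371--408.

\bibitem{Tem} M. Temkin, \emph{Functorial desingularization over $\mathbb Q$: boundaries and the embedded case}, Israel J. Math. 224 (2018), 455--504.

\end{thebibliography}

\end{document}
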